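\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\huge \bf Characterization of the Zonotopes}

\medskip
\centerline{\huge \bf Which Tile Space at Most Five Times}

\vspace{1cm}
\centerline{\begin{minipage}{12.5cm}
{\bf Abstract.} The convex bodies which tile space by translations were characterized by Venkov and McMullen. For multiplicities two to five, such a characterization has been available only in dimensions two and three, where all the tiles are zonotopes. This paper gives it for zonotopes of every dimension. A zonotope which forms a two-, three- or four-fold translative tiling is a parallelohedron. One which forms a five-fold translative tiling is a parallelohedron, or the direct sum of a parallelohedron and a five-fold octagon or decagon. We also show that the smallest multiplicity of a three-dimensional tile which is neither a parallelohedron nor a cylinder, previously known to lie between six and ten, is six.
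\end{minipage}}

\vspace{1cm}
\noindent
{\Large\bf 1. Introduction}

\bigskip\noindent
The study of translative tiles goes back to 1885, when Fedorov \cite{fedo} found the two types of lattice tiles in the plane and the five types in space. A convex body which tiles $\mathbb{E}^n$ by a lattice is called a {\it parallelohedron}. In 1954 Venkov \cite{venk}, and later McMullen \cite{mcmu}, proved that {\it every convex body which tiles by translations is a parallelohedron}, and they recognized these bodies by the lengths of their belts. The best understood parallelohedra are the {\it zonotopes}, that is, the Minkowski sums of finitely many segments. The zonotopes which tile space were described in the 1970s by Shephard \cite{shep} and McMullen \cite{mcmu75}.

Let $K$ be a convex body and let $X$ be a discrete multiset in $\mathbb{E}^n$. We say that $K+X$ is a {\it $k$-fold translative tiling}, and that $K$ is a {\it $k$-fold translative tile}, if almost every point lies in exactly $k$ of the translates. When $X$ is a lattice, we speak of a {\it $k$-fold lattice tiling}. The least multiplicities of these two kinds are denoted by $\tau(K)$ and $\tau^*(K)$, respectively.

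Such tilings first appeared in Furtw\"angler's work on cubes \cite{furt}. In 1994, Bolle \cite{boll} gave a criterion for multiple lattice tilings by polygons. In 2012, Gravin, Robins and Shiryaev \cite{grs} proved that {\it a $k$-fold translative tile is a centrally symmetric polytope whose facets are centrally symmetric}. For $n\le 3$ it is therefore a zonotope. They asked for a classification of the $k$-fold tiles, and Yang and Zong \cite{yz1} asked in particular whether some $n$-dimensional polytope $P$ has $\tau(P)=2$ or $3$.

In the plane, Yang and Zong \cite{yz2,yz3} introduced {\it adjacent wheels} and proved that {\it the tiles of multiplicity at most four are parallelograms and centrally symmetric hexagons, and multiplicity five adds two families of octagons and one family of decagons}. Han, Sriamorn, Yang and Zong \cite{hsyz2,hsyz4,hsyz5} carried the method to $\mathbb{E}^3$. They showed that {\it a tile of multiplicity at most four is a parallelohedron, and a five-fold tile is a parallelohedron or a cylinder over one of these octagons and decagons}. They also found a tile of multiplicity at most ten which is neither a parallelohedron nor a cylinder. For $n\ge 4$, the two-fold case was announced by Sriamorn \cite{sria}, but that proof has a gap (see \cite[Remark 1]{hsyz2}). We know of no other classification in these dimensions.

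\medskip
This paper solves the problem for zonotopes of all dimensions when $k\le 5$.

\medskip\noindent
{\bf Theorem 1.} {\it Let $k=2$, $3$ or $4$. An $n$-dimensional zonotope is a $k$-fold translative tile if and only if it is a parallelohedron.}

\medskip\noindent
{\bf Theorem 2.} {\it An $n$-dimensional zonotope is a five-fold translative tile if and only if it is a parallelohedron or a direct sum $R\oplus G$, where $R$ is an octagon or a decagon which is a five-fold translative tile of its plane and $G$ is an $(n-2)$-dimensional parallelohedron.}

\medskip\noindent
{\bf Theorem 3.} {\it For every $n\ge 3$ there is an $n$-dimensional zonotope $P$ with $\tau(P)=\tau^*(P)=6$ which is neither a parallelohedron nor the direct sum of a polygon and a parallelohedron. In $\mathbb{E}^3$, six is the smallest multiplicity of a translative tiling by a convex body which is neither a parallelohedron nor a cylinder.}

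\medskip\noindent
{\bf Remark 1.} The polygons $R$ of Theorem 2 are listed in \cite{yz3}, and all of them are five-fold lattice tiles. Hence every zonotope which is a five-fold translative tile is a five-fold lattice tile. Lemmas 5 and 6 below also show that every belt of a six-fold zonotopal tile has at most ten facets. The earlier bound, for $n=3$, was fourteen \cite{hsyz4}. The six-fold decagons of Zong \cite{zong} show that ten is best possible.

\medskip\noindent
{\bf Remark 2.} When $n\ge 4$, there are multiple tiles which are not zonotopes, such as the $24$-cell. Our proofs do not cover them, and for them the classification remains open.

\medskip\noindent
{\bf Remark 3.} The count of boundary and interior tiles at a wheel comes from \cite{yz2,yz3}, as do the special interior tiles used for octagons and decagons. The splitting of a zonotope along a belt was used for $n=3$ in \cite{hsyz4}. To reach all dimensions, we lift coincidences in a planar projection to linear relations in $\mathbb{E}^n$ (Lemma 4), and we examine the wheel where its ridge ends (Lemmas 9 and 10). The classifications in dimensions two and three are not used in the proofs.

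\vspace{0.8cm}
\noindent
{\Large\bf 2. Preparation}

\bigskip\noindent
A {\it belt} of a zonotope is the set of all facets parallel to a given $(n-2)$-dimensional face.

\medskip\noindent
{\bf Lemma 1 (Venkov \cite{venk} and McMullen \cite{mcmu}).} {\it A centrally symmetric convex polytope with centrally symmetric facets is a parallelohedron if and only if each of its belts has four or six facets.}

\medskip
Let $P$ be an $n$-dimensional zonotope and let $P+X$ be a $k$-fold tiling. Its members, counted with multiplicity, are called {\it tiles}. Fix a belt with $2m\ge 8$ facets. Let $W$ be the $(n-2)$-dimensional linear subspace parallel to it, and let $\bar v$ denote the image of $v$ in the plane $\mathbb{E}^n/W$.

Write $P$ as a sum of segments $[o,u]$, and call the vectors $u$ {\it generators}. Let $G$ be the sum of the segments lying in $W$. After changes of sign and a translation, the other generators fall into classes $0,1,\ldots,m-1$ according to the direction of $\bar u$, and these directions lie in anticlockwise order in an open half-plane. Let $R_i$ be the sum of the segments of class $i$, and let $g_i$ be the sum of its generators. Then
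$$P=G+R,\qquad R=R_0+R_1+\cdots+R_{m-1}.$$
Taking indices modulo $2m$, we put
$$R_{j+m}=-R_j,\quad g_{j+m}=-g_j,\quad a_0=o,\quad a_{j+1}=a_j+g_j.$$
The generators of $R_{j+m}$ are the negatives of those of $R_j$. Since $g_j-R_j=R_j$, for every $j$ we have
$$R=a_j+R_j+R_{j+1}+\cdots+R_{j+m-1}.\eqno(1)$$
The ridges and facets of the belt are $G_j=G+a_j$ and $F_j=G_j+R_j$. Their projections are the vertices and edges of the $2m$-gon $Q=\bar P$. A point $\sum_{i=0}^{m-1}t_i\bar g_i$ with $0\le t_i\le 1$ lies on the boundary of $Q$ only if $(t_0,\ldots,t_{m-1})$ has the form $(1,\ldots,1,t,0,\ldots,0)$ or $(0,\ldots,0,t,1,\ldots,1)$.

By {\it relabelling} we mean shifting the indices, or reversing them so that $G_j$ and $G_{1-j}$ are exchanged. The reversal replaces $g_j$ by $-g_{-j}$.

We say that a face is {\it parallel to} a subspace if its direction space contains that subspace. A point $p$ is {\it regular} if all faces of tiles which contain $p$ are parallel to $W$. In each flat $p+W$ the regular points form an open set of full measure. Near a regular point, every tile containing it agrees with the inverse image of its projection, so the local picture does not change under small moves in $p+W$. Whenever we pass from $p$ to finitely many points $p+v$, we first make such a move, so that these points are regular too.

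The tile $P+x$ is said to have the {\it position} $c\in R$ at $p$ if $p-x-c\in G$. A tile may have several positions at $p$, but all have the same projection. Let $w(y)$ be the number of tiles with $y\in G+x$. Then exactly $w(p-c)$ tiles have the position $c$ at $p$. We call $w$ {\it invariant} under $v$ if $w(y+v)=w(y)$ for almost all $y$ in every flat parallel to $W$.

At a regular point $p$, a tile $P+x$ containing $p$ is of one of three kinds:

\smallskip\noindent
{\bf 1.} a tile of {\it type} $j$, if $p\in G_j+x$;

\noindent
{\bf 2.} a {\it side tile of type} $j$, if $p\in{\rm relint}(F_j)+x$;

\noindent
{\bf 3.} an {\it inner tile}, if $p\in {\rm int}(P)+x$.

\smallskip\noindent
Let $f_j=w(p-a_j)$, $\ell_j$ and $\varphi$ be their respective numbers, and let $\ell=\sum_j\ell_j$. The tiles of the first two kinds form the adjacent wheels at $p$. Let $\omega$ be the number of times they wind around $p$, so that
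$$k=\omega+\varphi.\eqno(2)$$

\medskip\noindent
{\bf Lemma 2.} {\it At a regular point $p$ we have
$$f_j+\ell_j=f_{j+m+1}+\ell_{j+m}.\eqno(3)$$
The number $\kappa=f_j+f_{j+m}$ does not depend on $j$, and
$$2\omega=(m-1)\kappa+\ell.\eqno(4)$$
If $\kappa\ge 1$, then for every $j$ some tile satisfies $p\in F_j+x$.}

\medskip\noindent
{\bf Proof.} The rays from $\bar p$ in the directions $\bar g_j$ cut the plane into $2m$ sectors. Starting from the $j$-th ray, a tile of type $j$ covers $m-1$ of them and a side tile of type $j$ covers $m$. As many tiles begin at the $j$-th ray as end there, which is (3). Adding (3) for $j$ and $j+m$ gives $f_j+f_{j+m}=f_{j+1}+f_{j+m+1}$. Counting all the sectors gives (4). Finally, if $f_j=f_{j+1}=\ell_j=0$, then (3) for $j+m$ gives $f_{j+m}=0$, and so $\kappa=0$. \hfill{$\Box$}

\medskip
A regular point with $\kappa\ge 1$ is called a {\it vertex point}. If in addition $\ell\ge 1$, it is called a {\it T-point}. For a vertex point $p$, let $I_j(p)$ be the set of non-inner tiles at $p$ for which $\bar g_j$ points from $\bar p$ into the interior of the projected tile.

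\medskip\noindent
{\bf Lemma 3.} {\it Let $p$ be a vertex point. Then
$$2|I_j(p)|=(m-2)\kappa+\ell-\ell_j-\ell_{j+m}+f_{j+1}-f_j\ge m-3.\eqno(5)$$
If $o\ne r\in R_j$, the tiles of $I_j(p)$ are inner tiles at $p+r$. If moreover $p\in G_j+x$ and $r\ne g_j$, then}
$$\varphi(p+r)\ge |I_j(p)|+|I_{j+m}(p+g_j)|\ge 2\left\lceil\frac{m-3}{2}\right\rceil .\eqno(6)$$

\medskip\noindent
{\bf Proof.} We have $|I_j(p)|=\omega-f_j-\ell_j$, so (5) follows from (3) and (4).

A tile of $I_j(p)$ has a position in $a_i+R_i$ for some $i$ with $j\in\{i+1,\ldots,i+m-1\}$. By (1) it contains $p+R_j$. The chord of its projection which starts at $\bar p$ in the direction $\bar g_j$ passes through the interior, so it is longer than the edge $\bar g_j$. Hence the tile is an inner tile at $p+r$, and it does not belong to $I_{j+m}(p+g_j)$. Since $p+r=(p+g_j)+(r-g_j)$ and $r-g_j\in R_{j+m}$, we get (6). \hfill{$\Box$}

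\medskip\noindent
{\bf Lemma 4.} {\it Let $C\subset R$ be compact and convex, let $c\in R$, and let $P+x$ be a tile. If for almost all $y\in G$ this tile has a position in $C$ at the point $x+y+c$, then $c\in C$.}

\medskip\noindent
{\bf Proof.} The assumption gives $G+c\subseteq G+C$. Compare the support functions. \hfill{$\Box$}

\vspace{0.8cm}
\noindent
{\Large\bf 3. Proof of Theorem 1}

\bigskip\noindent
We call the tiling {\it balanced} if $\ell_j=\ell_{j+m}$ holds for all $j$ at all regular points.

\medskip\noindent
{\bf Lemma 5.} {\it Suppose that the tiling is balanced. Then $k\ge 6$ if $m=4$, $k\ge 5$ if $m=5$, and $k\ge 7$ if $m\ge 6$. Moreover, $w$ is invariant under the group $L$ generated by the vectors $g_j+g_{j+1}$. If $m=k=5$, then $L$ spans a plane, and at a regular point with $f_0\ge 1$ every tile containing the point has a position in $L$.}

\medskip\noindent
{\bf Proof.} By (3), $w$ is invariant under $t_j=a_{j+m+1}-a_j$, and hence under $t_j-t_{j+1}=g_j+g_{j+1}$. If $m$ is even, then $t_0=g_1+\cdots+g_{m-1}$ has an odd number of terms, so $w$ is invariant under every $g_j$. In that case $\kappa\ge 2$ at all vertex points.

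Take a regular point $p$ with $w(p)\ge 1$. Every period of $w$ which lies in $R$ is the position of a tile at $p$. We consider three cases.

\smallskip\noindent
{\bf Case 1.} $m=4$. Here $\omega\ge 3$. The positions $g_2$, $g_0+g_2$ and $g_1+g_2$ project to three different interior points of $Q$. Thus $k\ge 6$.

\smallskip\noindent
{\bf Case 2.} $m\ge 6$. The positions $g_i+g_{i+1}$, $1\le i\le m-3$, project to different interior points, so $\varphi\ge m-3$. By (4), $\omega\ge 5$ if $m=6$ and $\omega\ge 3$ if $m\ge 7$. Thus $k\ge 7$.

\smallskip\noindent
{\bf Case 3.} $m=5$. Put $b_i=a_{2i}$, with $i$ taken modulo $5$. The differences of the $b_i$ generate $L$. By (1), the points
$$c_i=b_{i-1}-b_i+b_{i+1}=a_{2i}+g_{2i}+g_{2i+1}+g_{2i+3}+g_{2i+4}$$
lie in $L\cap R$ and project to interior points of $Q$. The equality $\bar c_i=\bar c_{i+2}$ would give $\bar c_{i-1}=\bar b_{i+2}$, which is a vertex. So only neighbouring points $\bar c_i$ can coincide, and at least three of the five are different. As $\omega\ge 2$, we get $k\ge 5$.

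Now let $k=5$. Then $\kappa=1$, $\ell=0$ and $\varphi=3$ at every such $p$, so all tiles at $p$ have positions among the $b_i$ and $c_i$. There are two disjoint pairs with $\bar c_i=\bar c_{i+1}$, and only one tile has each projected position.

Take such a pair and any tile $P+x$. For almost all $y\in G$, the point $x+y+c_i$ satisfies $w\ge 1$, so there the tile has the position $c_{i+1}$ as well. By Lemma 4 we have $c_i=c_{i+1}$, that is,
$$b_{i+2}-b_{i-1}=2(b_{i+1}-b_i).$$
The two pairs give two affine relations, which are independent because they omit different points $b_i$. Hence $L$ spans a plane. \hfill{$\Box$}

\medskip
If the tiling is not balanced, then after relabelling there is a regular point $p$ with $\ell_m>\ell_0$. By (3), at $p$ there are tiles $P+x_0$ and $P+x_1$ of types $0$ and $1$. There is also a side tile $P+x_T$ of type $m$. Since $F_m=G+a_{m+1}+R_0$, we can write
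$$p\in {\rm relint}(G)+a_{m+1}+r+x_T,\qquad r\in{\rm relint}(R_0).\eqno(7)$$
We put
$$p^-=p-r,\qquad p^+=p-r+g_0.$$
At $p^-$ and $p^+$ the tile $P+x_T$ has types $m+1$ and $m$, respectively. The tile $P+x_1$ is a side tile of type $0$ at $p^-$, and $P+x_0$ is one at $p^+$. Thus $p$, $p^-$ and $p^+$ are T-points, and $p\pm g_0$ are vertex points. By (6),
$$\varphi(p^-)\ge |I_0(p-g_0)|+|I_m(p)|,\qquad \varphi(p^+)\ge |I_0(p)|+|I_m(p+g_0)|.\eqno(8)$$

\medskip\noindent
{\bf Lemma 6.} {\it Suppose that the tiling is not balanced. Then $k\ge 6$ if $m=5$, and $k\ge 7$ if $m\ge 6$.}

\medskip\noindent
{\bf Proof.} For $m\ge 5$, every T-point has $\omega\ge 3$ by (4). If $m\ge 6$, then $\varphi(p)\ge 4$ by (6), and we are done.

Let $m=5$ and suppose that $k\le 5$. Since $\varphi(p)\ge 2$, we have $\omega=3$, $\kappa=1$ and $\ell=2$ at $p$. By (3), $\ell_5-\ell_0=1$, so $\ell_5=1$ and $\ell_0=0$. Then $|I_5(p)|=2$ by (5), and $\varphi(p^-)\ge 3$ by (8). As $\omega(p^-)\ge 3$, this contradicts (2). \hfill{$\Box$}

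\medskip
When $m=4$, we call $\det(\bar g_0,\bar c)$ the {\it height} of $c$, and we write $\eta_i>0$ for the height of $g_i$, $i=1,2,3$.

\medskip\noindent
{\bf Lemma 7.} {\it Suppose that $m=4$, $k\le 5$ and the tiling is not balanced. Then $k=5$, and every T-point has $\kappa=\ell=1$ and $\varphi=3$. At a T-point with $\ell_4=1$ the types present are $0,1,3,6$, and for any $r$ as in $(7)$ the points
$$c_1=g_0+g_2+g_3,\quad c_2=g_1+g_2,\quad c_3=g_3+r,\quad c_4=g_1+r\eqno(9)$$
are positions of its inner tiles. Exactly one of the equalities $\bar c_1=\bar c_2$, $\bar c_2=\bar c_3$ and $\bar c_1=\bar c_4$ holds.}

\medskip\noindent
{\bf Proof.} A T-point has $\varphi\ge 2$ by (6), and hence $\omega\le 3$. By (4), it has $\kappa=1$ and $\ell=1$ or $3$. Call it {\it simple of direction} $j$ if all its side tiles have type $j$ or $j+4$.

Whenever $\ell_j=0$ for all $j\ne 0,4$, the equations (3) give
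$$f_0=f_1=f_3=f_6,\qquad f_4=f_5=f_7=f_2.\eqno(10)$$
So at a simple T-point of direction $0$, either $\ell_4>\ell_0$ and the types present are $0,1,3,6$, or $\ell_0>\ell_4$ and they are $2,4,5,7$. We call the point {\it upper} or {\it lower} accordingly.

Let $p$ be a T-point with $\ell_4>\ell_0$. If $p^-$ and $p^+$ are simple, then they are lower. In that case the tile of type $4$ at $p^-$ is a side tile at $p-g_0$, and the tile of type $5$ at $p^+$ is a side tile at $p+g_0$. Thus $p\pm g_0$ are T-points, and they are upper if they are simple.

\smallskip\noindent
{\bf Step 1.} {\it If $p^\pm$ and $p\pm g_0$ are all simple, then $\varphi(p)\ge 3$.} Consider the tiles of type $6$ at $p-g_0$, of type $3$ at $p+g_0$, of type $7$ at $p^-$ and of type $2$ at $p^+$. At $p$ they have the positions (9), which project to interior points of $Q$. We have $\bar c_3\ne\bar c_4$, and the heights show that $\bar c_1\ne \bar c_3$ and $\bar c_2\ne\bar c_4$. The equalities $\bar c_1=\bar c_2$, $\bar c_2=\bar c_3$ and $\bar c_1=\bar c_4$ imply, respectively,
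$$\eta_1=\eta_3,\qquad \eta_3=\eta_1+\eta_2,\qquad \eta_1=\eta_2+\eta_3.$$
No two of these can hold together, so $\varphi(p)\ge 3$.

\smallskip\noindent
{\bf Step 2.} {\it Every T-point is simple.} Otherwise some T-point $p$ has $\ell=3$, and one of its side tiles is not parallel to the other two. After relabelling, $\ell_4=1$ and $\ell_0=0$. Then $|I_0(p)|=|I_4(p)|=2$ by (5). By (8) we have $\varphi(p^\pm)\ge 3$. Hence $\omega=2$ and $\ell=1$ at $p^\pm$, and these points are simple.

The sets $I_4(p)$ and $I_4(p^-)$ are disjoint, because the corresponding chords start at different points of one line. By Lemma 3, both consist of inner tiles at $p-g_0$. Thus $\varphi(p-g_0)\ge 3$, and the T-point $p-g_0$ is simple. The sets $I_0(p)$ and $I_0(p^+)$ give the same conclusion for $p+g_0$. Now Step 1 yields $\varphi(p)\ge 3$, while $\omega(p)=3$. This contradicts $k\le 5$.

\smallskip
By Step 2, Step 1 applies to every T-point after relabelling. So every T-point has $\omega=2$ and $\varphi=3$, and the lemma follows. \hfill{$\Box$}

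\medskip\noindent
{\bf Proof of Theorem 1.} By Lemmas 5, 6 and 7, a belt with at least eight facets forces $k\ge 5$. So if $k\le 4$, then $P$ is a parallelohedron by Lemma 1. Conversely, if $P+\Lambda$ is a lattice tiling, then a lattice containing $\Lambda$ with index $k$ gives a $k$-fold tiling. \hfill{$\Box$}

\vspace{0.8cm}
\noindent
{\Large\bf 4. Proof of Theorem 2}

\bigskip\noindent
In this section $k=5$. By Section 3, either $m=5$ and the tiling is balanced, or $m=4$ and Lemma 7 applies. Our aim is to prove that $R$ is two-dimensional. A regular point with $\ell=0$ and all $f_j=1$ will be called {\it full}.

\medskip\noindent
{\bf Lemma 8.} {\it Let $m=4$. After relabelling, every vertex point is upper, lower or full. The function $w$ is invariant under the group $L$ generated by $g_0$, $g_1+g_2$ and $g_2+g_3$, and $L$ spans a plane. Moreover, one of the following holds.}

\smallskip\noindent
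{\bf (A)} {\it We have $g_1+g_2-g_3\in R_0$. No point is full, and at an upper point every tile containing the point has a position in $L$.}

\smallskip\noindent
{\bf (B)} {\it We have $g_1=g_0+g_3$ and $\eta_1=\eta_2=\eta_3$. At a full point there are two inner tiles, with the positions $g_1$ and $g_1+g_2$.}

\medskip\noindent
{\bf Proof.} Relabel so that there is an upper point $p$. Then $p-g_2$ is a vertex point, and by Lemma 2 it lies in $F_0+x$ for some tile. This tile has a position in $g_2+R_0$ at $p$, so it is an inner tile of height $\eta_2$. Comparison with (9) gives $\eta_2\in\{\eta_1,\eta_3\}$. Reversing the labels if necessary, Lemma 7 leaves two possibilities:
$$\bar c_2=\bar c_3,\quad \eta_3=2\eta_1=2\eta_2;\qquad\mbox{or}\qquad \bar c_1=\bar c_2,\quad \eta_1=\eta_2=\eta_3.\eqno(11)$$

Write $D_{ij}=\det(\bar g_i,\bar g_j)$. Taking the determinant of the vector equality in (11) with $\bar g_2$, we see that in both cases
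$$D_{02}\le \min\{D_{01},D_{03}\},\qquad D_{12}+D_{23}\le D_{02}.$$
These inequalities are unchanged by the reversal. The identity $D_{02}D_{13}=D_{01}D_{23}+D_{03}D_{12}$ then gives $D_{13}\ge D_{12}+D_{23}$. By the first inequality with shifted labels, a T-point of direction $1$, $2$ or $3$ would require $D_{13}\le D_{12}$, $D_{02}\le D_{23}$ or $D_{13}\le D_{23}$, respectively. All three fail, so every T-point has direction $0$.

Therefore (10) holds at all regular points. This means that $w$ is invariant under $a_1$, $a_3$ and $a_6$, which generate $L$. At a vertex point with $\ell=0$, all $f_j$ are equal by (3), and $\omega=3f_0$. So the point is full, and it has $\varphi=2$. Since $c_1$, $c_2$ and $a_2-g_1$ lie in $L$, the points $c_1$, $c_2$ and $g_1$ are positions of its inner tiles.

\smallskip\noindent
{\bf Case 1.} {\it The first possibility in $(11)$ holds.} Then $c_1$, $c_2$ and $g_1$ have different heights, so no point is full. For any tile $P+x$ and almost all $y\in G$, the point $x+y+c_2$ is upper, and there the tile also has a position $c_3\in g_3+R_0$. By Lemma 4,
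$$r_1=g_1+g_2-g_3\in R_0.$$
The points
$$a_5+r_1=2(g_1+g_2),\qquad g_1+r_1,\qquad g_2+g_0-r_1$$
lie in $L\cap R$, so they are positions at every upper point. The first belongs to the side tile. The other two belong to the only inner tile of height $\eta_1$. Hence all tiles at an upper point have positions in $L$. By Lemma 4 the last two points are equal, that is,
$$g_0=3(g_1+g_2)-2(g_2+g_3).$$
Thus $L$ spans a plane, and (A) holds.

\smallskip\noindent
{\bf Case 2.} {\it The second possibility in $(11)$ holds.} At an upper or full point there is only one inner tile of height $2\eta_1$, and it has both positions $c_1$ and $c_2$. By Lemma 4 we have $c_1=c_2$, that is, $g_1=g_0+g_3$. Thus $L$ is generated by $g_0$ and $g_1+g_2$, and (B) holds. \hfill{$\Box$}

\medskip
Let $V$ be the plane spanned by the group $L$ of Lemma 5 or Lemma 8. It is complementary to $W$, since $\bar L$ spans $\mathbb{E}^n/W$.

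Assume that $n\ge 3$. Let $H$ be a facet of $G$, let $N\subset W$ be its direction space, and let $e\in W$ be its outer normal. A point $h\in{\rm relint}(H)+a_j+x$ is {\it generic} if all faces of tiles which contain $h$ are parallel to $N$. Almost all such points are generic, and as before we move $h$ slightly in $h+N$ when finitely many translates of it have to be generic as well.

For small $\epsilon>0$, the point $h-\epsilon e$ is a vertex point, and the tiles containing it do not depend on $\epsilon$. We call them {\it old}, and we call the other tiles containing $h$ {\it new}. The {\it cone} of a tile means its tangent cone at $h$. Each cone contains $N$, and a tile is old exactly when its cone contains $-e$.

We shall use the following {\it matching property}: if a point lies in a facet of a tile, then it also lies in a facet of a tile with the opposite outer normal. Indeed, the multiplicity does not change when one crosses the first facet at nearby points.

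Let $\psi$ be a linear functional with $\psi(N)=0$ and $\psi(e)>0$. For each generator $u$ of $R_i$ with $\psi(u)>0$, we {\it mark} the point $\bar u/\psi(u)$. It lies on the {\it $i$-th ray}, the open ray from the origin in the direction $\bar g_i$. We call the index $j$ {\it low} if, at every vertex point with $f_j\ge 1$, every tile containing the point has a position $c$ with $\psi(c)=0$.

\medskip\noindent
{\bf Lemma 9.} {\it Suppose that $\psi(a_i)\ge 0$ for all $i$.}

\smallskip\noindent
{\bf 1.} {\it If $j$ is low, the marked points on the rays $j,j+1,\ldots,j+m-1$ lie on a line which misses the origin.}

\smallskip\noindent
{\bf 2.} {\it If all indices are low and $\psi(g_i)=0$ for all $i$, then $\psi$ vanishes on $R$.}

\medskip\noindent
{\bf Proof.} Let $j$ be low and take a generic $h\in H+a_j+x$. Letting $\epsilon\to 0$, we see that each old tile has a position $c$ at $h$ with $\psi(c)=0$. Its cone contains $N$, $-e$ and all the vectors $a_i-c$. These vectors satisfy $\psi(a_i-c)\ge 0$, and their projections generate the tangent cone $T$ of $Q$ at $\bar c$. So the cone contains every $v$ with $\psi(v)\le 0$ and $\bar v\in T$.

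The planar cones $T$ of the old tiles cover the plane five times. Hence the old tiles cover the half-space $\psi<0$ five times near $h$. It follows that {\it $h$ minimizes $\psi$ on every new tile}.

The face $H+a_j$ lies in at least three facets of $P$, so it lies in a facet outside the belt. Let $\nu$ be the outer normal functional of that facet. Then $\nu(N)=0$ and $\nu(e)>0$. By the matching property, $h$ minimizes $\nu$ on some tile. This tile is new, so $\psi$ and $\nu$ have a common minimum point on $P$. Therefore no generator $u$, with either sign, satisfies $\psi(u)>0>\nu(u)$.

On the other hand, $\nu$ is maximal on $H+a_j$. By (1), $\nu(u)\le 0$ for the generators of $R_j,\ldots,R_{j+m-1}$. So those among them with $\psi(u)>0$ satisfy $\nu(u)=0$. For some $\lambda>0$ and some linear functional $\mu$ on the plane, we have $\nu(v)=\lambda\psi(v)+\mu(\bar v)$. Thus $\mu=-\lambda$ at the marked points in question, which proves the first assertion.

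For the second assertion, suppose first that $\psi$ vanishes on two of $R_0,\ldots,R_{m-1}$. Then $\psi$ attains its minimum on a facet of $P$. We have just seen that there is a new tile, so by the matching property $h$ maximizes $\psi$ on some tile. That tile is old and has a position $c$ with $\psi(c)=0$. Hence the maximum of $\psi$ on $R$ is $0$. Since $R$ is symmetric about $a_m/2$ and $\psi(a_m)=0$, the functional $\psi$ vanishes on $R$.

Otherwise $\psi$ vanishes on at most one of them. If $\psi$ does not vanish on $R_i$, then $\psi(g_i)=0$ implies that both rays $i$ and $i+m$ carry marked points. So at least $m-2\ge 2$ of the rays $j+1,\ldots,j+m-1$ carry marked points, and the lines belonging to $j$ and $j+1$ coincide. Then one line which misses the origin contains all marked points. But it cannot meet two opposite rays, so this case does not occur. \hfill{$\Box$}

\medskip\noindent
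{\bf Lemma 10.} {\it We have $R\subset V$.}

\medskip\noindent
{\bf Proof.} We may assume that $n\ge 3$. For a facet $H$ of $G$, let $\psi$ be the functional which vanishes on $N+V$ and has $\psi(e)=1$. The common kernel of these functionals is $V$, so it suffices to prove that each of them vanishes on $R$. Replacing $H$ by the opposite facet changes the sign of $\psi$. We deal with three cases.

\medskip\noindent
{\bf Case 1.} $m=5$. We may assume that $\sigma=\psi(g_0)\ge 0$. Then $\psi(g_j)=(-1)^j\sigma$, and $\psi(a_j)$ is $0$ for even $j$ and $\sigma$ for odd $j$. By Lemma 5, the even indices are low.

If $\sigma>0$, every even ray carries a marked point. The lines given by Lemma 9 for $j$ and $j+2$ share points on the rays $j+2$ and $j+4$, so they coincide. Then a line which misses the origin meets all five even rays. This is impossible, since these rays do not lie in a half-plane.

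Thus $\sigma=0$. Lemma 5 with shifted labels shows that the odd indices are low too, and Lemma 9 gives $\psi(R)=0$.

\medskip\noindent
{\bf Case 2.} {\it $m=4$ and {\rm (A)} holds.} We may assume that $\sigma=\psi(g_1)\ge 0$. Then $\psi(g_0)=0$, $\psi(g_2)=-\sigma$ and $\psi(g_3)=\sigma$. So $\psi(a_j)=0$ for $j=0,1,3,6$, and $\psi(a_j)=\sigma$ for the other $j$. The indices $0,1,3,6$ are low.

If $\sigma>0$, the rays $1$ and $3$ carry marked points. So do the rays $0$ and $4$, because $\psi(g_0)=0$ and $\psi$ takes the value $-\sigma$ at $g_1+g_2-g_3\in R_0$. The lines for $j=0$ and $j=1$ then coincide and meet the opposite rays $0$ and $4$, which is impossible.

Thus $\sigma=0$. Shifting the labels by $4$ shows that all indices are low, and Lemma 9 gives $\psi(R)=0$.

\medskip\noindent
{\bf Case 3.} {\it $m=4$ and {\rm (B)} holds.} We put $U=W+\mathbb{R}g_0$, which is the direction space of $F_0$ and $F_4$. Note that
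$$a_4+g_2=g_0+(g_1+g_2)+(g_2+g_3)\in L.\eqno(12)$$

\smallskip\noindent
{\bf Subcase 3.1.} {\it $\psi$ vanishes on $R_0$.} Let $\chi$ be the functional which agrees with $\psi$ on $U$ and vanishes at $g_1$. It vanishes on $R_0$ and at $g_3=g_1-g_0$. We claim that $\chi(g_2)=0$.

Take a tile $P+x$ and a point $y\in G$ such that $x+y$ is regular. By Lemma 2, there is a tile $P+x'$ with
$$x+y=x'+y'+a_5+r,\qquad y'\in G,\quad r\in R_0.$$
Put
$$p=x+y+g_0-r+g_2=x'+y'+a_4+g_2.$$
By (12) we have $w(p)\ge 1$, so $p$ is upper or full. At $p$, the tile $P+x$ has the position $g_2+g_0-r$, so it is an inner tile of height $\eta_1$. By Lemmas 7 and 8, it also has a position in $g_1+R_0$ or in $g_3+R_0$, where $\chi$ vanishes. Hence $\chi(y)+\chi(g_2)\in\chi(G)$. This holds for almost all $y\in G$, and $\chi(G)$ is a bounded interval. The claim follows.

Now $\chi$ vanishes on $V$, so $\chi=\psi$. Thus $\psi$ vanishes on $R_0$ and at every $g_i$. By (7), (9) and Lemma 8, all indices are low. Lemma 9 gives $\psi(R)=0$.

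\smallskip\noindent
{\bf Subcase 3.2.} {\it $\psi$ does not vanish on $R_0$.} Then the span of $R_0$ contains a vector $v\in W$ with $\psi(v)>0$. We shall find six tiles with a common interior point.

\smallskip
First we choose $h$. Take a tile $P+x$ and $y\in H$ such that $x+y$ and $x+y+a_4$ are generic, and put $q=x+y-\epsilon e$. If $q+a_4$ is full, then (12) gives $w(q-g_2)=w(q-g_0-g_2)=1$. So there are two inner tiles of height $\eta_1$ at $q$, and $q$ is not full. Hence, after relabelling, there is a generic point $h\in H+a_0+x_0$ such that $p=h-\epsilon e$ is upper. Let $P+x_1$ be its tile of type $1$ and let $P+x_T$ be its side tile.

We can arrange that $h\in{\rm relint}(F_4)+x_T$. Indeed, suppose that $h$ lies on the relative boundary of this facet. There the facet is supported by a functional on $U$ which vanishes on $N$ and is positive at $e$. Therefore, in every representation
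$$h=x_T+y'+a_5+r,\qquad y'\in G,\quad r\in R_0,$$
we have $y'\in H$, and $r$ maximizes $\psi$ among the points of $R_0$ with the same projection $t\bar g_0$, where $0<t<1$. These points include $tg_0+\delta v$ for small $\delta>0$. Consequently $\psi(r)>0$.

Choose $y'\in{\rm relint}(H)$ and consider $h'=h-r\in H+a_5+x_T$. The point $h'-\epsilon e$ is lower, and its side tile is $P+x_1$. We have $h'\in x_1+G+(g_0-r)$ with $\psi(g_0-r)<0$. By the argument just given, $h'$ is not on the relative boundary of $F_0+x_1$. We replace $h$ by $h'$, shift the labels by $4$ and reverse them. This turns type $5$ into type $0$ and preserves (B).

\smallskip
Now we may choose $r\in{\rm relint}(R_0)$ so that (7) holds for $h$ and for $p$. The three inner tiles at $p$ have at $h$ the positions
$$g_3+r,\qquad g_1+r,\qquad g_1+g_2=g_2+\mbox{$\frac12$}(g_0+g_1+g_3).$$
Each position stays in $R$ when a small multiple of $v$ is added. So each of the three cones contains $v$, $-e$ and $N$, and hence all of $W$. As its projection is the whole plane, it is the whole space. Thus $h$ is an interior point of these three tiles.

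Next, consider the direction
$$d=g_1+g_3=g_0+2g_3=2g_1-g_0.$$
The cone of $P+x_0$ contains $N$, $R_0$ and $g_3$. The cone generated by $N$ and $R_0$ spans the hyperplane $U$ and has $g_0$ in its relative interior. Therefore $d$ is interior to the cone of $P+x_0$. In the same way, the cone of $P+x_1$ contains $N$, $-R_0$ and $g_1$, and it has $d$ in its interior.

Finally, the cone of $P+x_0$ does not contain $e$. So for a small $\delta'>0$ and all sufficiently small $\delta>0$, the point $h+\delta(e+\delta' g_0)$ lies in $F_4+x_T$ but not in $P+x_0$. Its projection shows that it is not in $P+x_1$ either. By the matching property it lies in $F_0+x_2$ for a further tile. Letting $\delta\to 0$, we may assume that $h\in F_0+x_2$. By (1), the cone of $P+x_2$ contains $d$.

Hence there are directions close to $d$ which are interior to the cones of $P+x_0$, $P+x_1$, $P+x_2$ and the three inner tiles. This contradicts $k=5$, so the subcase does not occur.

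Lemma 10 is proved. \hfill{$\Box$}

\medskip\noindent
{\bf Proof of Theorem 2.} A parallelohedron is a five-fold tile, and the product of a five-fold tiling with an ordinary tiling is a five-fold tiling. This proves the sufficiency.

Conversely, let $P+X$ be a five-fold tiling and suppose that $P$ is not a parallelohedron. By Lemma 1 it has a belt with $m\ge 4$. By Section 3 we have $m=4$ or $5$, and by Lemma 10 we have $P=R\oplus G$ with $R\subset V$ and $G\subset W$.

For almost all $z\in W$, the tiles cut the plane $z+V$ in a five-fold tiling $R+X_z$, in which a point $v\in V$ has multiplicity $w(z+v)$. Thus $R$ is a five-fold tile, and $X_z$ is invariant under $L$.

Let $D$ be the half-open parallelogram spanned by $g_0+g_1$ and $g_2+g_3$ if $m=5$, and by $g_0$ and $g_1+g_2$ if $m=4$. These vectors lie in $L$, and $D$ has smaller area than $R$. By comparing densities, $X_z$ has exactly
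$$s=5\cdot\frac{{\rm area}(D)}{{\rm area}(R)}<5$$
points in $D$, for almost all $z$. So the $W$-components of those $x\in X$ whose $V$-components lie in $D$ give an $s$-fold tiling of $W$ by $G$, with $1\le s\le 4$. By Theorem 1, or by the theorem of Venkov and McMullen if $s=1$, the zonotope $G$ is a parallelohedron. \hfill{$\Box$}

\vspace{0.8cm}
\noindent
{\Large\bf 5. Proof of Theorem 3}

\bigskip\noindent
Let $S\subset\mathbb{E}^2$ be the hexagon generated by
$$u_1=\left(\mbox{$\frac35$},1\right),\qquad u_2=\left(\mbox{$\frac25$},1\right),\qquad u_3=\left(\mbox{$\frac35$},2\right).$$
It tiles the plane with the lattice generated by $u_1+u_2=(1,2)$ and $u_2+u_3=(1,3)$, which is $\mathbb{Z}^2$. For $0\le s\le t\le 1$, we write $S[s,t]=S+[(s,0),(t,0)]$.

The octagon $S[0,1]$ is dissected into $S$ and three parallelograms, spanned by $(1,0)$ and $u_i$ for $i=1,2,3$. With $\mathbb{Z}^2$ these parallelograms tile with multiplicities $1$, $1$ and $2$. Hence $S[0,1]+\mathbb{Z}^2$ is a five-fold tiling. Now we define
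$$P_3=(S\times\{0\})+[o,(0,0,1)]+[o,(1,0,1)].$$
For $0<z<1$, the horizontal sections of $P_3$ at the levels $z$ and $z+1$ are $S[0,z]$ and $S[z,1]$. Their union is $S[0,1]$, and their intersection is the translate $S[z,z]$ of $S$. So the horizontal plane at the level $z$ is covered $5+1$ times by $P_3+\mathbb{Z}^3$, and this is a six-fold lattice tiling.

Let $P=P_3\times[0,1]^{n-3}$. Then $P+\mathbb{Z}^n$ is a six-fold tiling. Let $W$ be spanned by the last $n-2$ coordinate vectors. The corresponding belt has eight facets, and the corresponding zonotope $R$ is three-dimensional.

By Lemma 1, $P$ is not a parallelohedron. In the direct sum of a polygon and a parallelohedron, the only belt which can have more than six facets has the polygon as its $R$. So $P$ is not such a sum either. By Theorems 1 and 2, we get $\tau(P)=\tau^*(P)=6$.

In $\mathbb{E}^3$ every multiple translative tile is a zonotope \cite{grs}. By Theorems 1 and 2, a tile of multiplicity at most five is therefore a parallelohedron or a cylinder, while $P_3$ is neither. Theorem 3 is proved. \hfill{$\Box$}

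\begin{thebibliography}{99}
\bibitem{boll}U. Bolle, On multiple tiles in $E^2$, {\it Intuitive Geometry}, Colloq. Math. Soc. J. Bolyai {\bf 63}, North-Holland, Amsterdam, 1994, 39-43.
\bibitem{fedo}E. S. Fedorov, Elements of the study of figures, {\it Zap. Mineral. Imper. S. Petersburgskogo Ob\v{s}\v{c}.} {\bf 21} (1885), 1-279.
\bibitem{furt}P. Furtw\"angler, \"Uber Gitter konstanter Dichte, {\it Monatsh. Math. Phys.} {\bf 43} (1936), 281-288.
\bibitem{grs}N. Gravin, S. Robins and D. Shiryaev, Translational tilings by a polytope, with multiplicity, {\it Combinatorica} {\bf 32} (2012), 629-649.
\bibitem{hsyz4}M. Han, K. Sriamorn, Q. Yang and C. Zong, The three and fourfold translative tiles in three-dimensional space, arXiv:2109.07116.
\bibitem{hsyz5}M. Han, K. Sriamorn, Q. Yang and C. Zong, Characterization of the three-dimensional fivefold translative tiles, arXiv:2307.07824.
\bibitem{hsyz2}M. Han, Q. Yang, K. Sriamorn and C. Zong, Twofold translative tiles in three-dimensional space, arXiv:2106.15388.
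\bibitem{mcmu75}P. McMullen, Space tiling zonotopes, {\it Mathematika} {\bf 22} (1975), 202-211.
\bibitem{mcmu}P. McMullen, Convex bodies which tile space by translation, {\it Mathematika} {\bf 27} (1980), 113-121.
\bibitem{shep}G. C. Shephard, Space-filling zonotopes, {\it Mathematika} {\bf 21} (1974), 261-269.
\bibitem{sria}K. Sriamorn, Twofold translative tilings with convex bodies, arXiv:1601.04312.
\bibitem{venk}B. A. Venkov, On a class of Euclidean polytopes, {\it Vestnik Leningrad Univ. Ser. Mat. Fiz. Him.} {\bf 9} (1954), 11-31.
\bibitem{yz1}Q. Yang and C. Zong, Multiple lattice tilings in Euclidean spaces, arXiv:1710.05506.
\bibitem{yz2}Q. Yang and C. Zong, Multiple translative tilings in Euclidean spaces, arXiv:1711.02514.
\bibitem{yz3}Q. Yang and C. Zong, Characterization of the two-dimensional five-fold translative tiles, arXiv:1712.09732.
\bibitem{zong}C. Zong, Characterization of the two-dimensional six-fold lattice tiles, arXiv:1904.06911.
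\end{thebibliography}

\end{document}
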